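\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\DeclareMathOperator{\conv}{conv}
\newcommand{\offline}{\textnormal{\textsc{offline}}}
\newcommand{\inhull}{\textnormal{\textsc{inhull}}}
\newcommand{\nham}{\textnormal{\textsc{\#ham}}}
\newcommand{\npath}{\textnormal{\textsc{\#path}}}
\newcommand{\nsurround}{\textnormal{\textsc{\#surround}}}
\newcommand{\npoly}{\textnormal{\textsc{\#poly}}}

\title{Non-crossing Hamiltonian Paths and Cycles\\ from Two Recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Eppstein's theorem that the non-crossing Hamiltonian
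paths and the polygonalizations of a planar point set can be listed in
output-polynomial time. We prove the underlying counting results in full, with
no assumption of general position: the numbers of non-crossing paths and of
surrounding polygons are polynomially bounded in terms of their Hamiltonian
counterparts, and the logarithms of all four numbers are determined to within a
constant factor by two simple parameters. The lower bound for polygonalizations
comes from two recurrences, one of which is Pascal's rule. The lower bound for
paths follows from it by adding a single point.
\end{abstract}

\section{Introduction}

If a set of points can be joined into a simple polygon in only a few ways, can
those few polygons be found quickly? Eppstein~\cite{Epp} showed that they can.
The polygonalizations of a planar point set, and likewise its non-crossing
Hamiltonian paths, can be listed in time polynomial in the size of the output.
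Each of his algorithms searches a larger family of curves and discards those
that miss a point. The difficulty is to prove that the larger family is only
polynomially larger. Most of the work goes into constructing many Hamiltonian
curves when the points are allowed to be collinear.

We simplify this work by reducing it to two recurrences. The first counts walks
along the convex hull. A step of such a walk can be taken directly or by a
detour through one more point, so the number of walks grows according to
Pascal's rule. The second removes points near the hull edge that crosses a fixed
line. It counts paths that may start \emph{anywhere} on that edge, and it
attaches the removed points only \emph{after} the rest of the path has been
chosen. In this order, only one connecting segment has to be found, and a tangent
supplies it. Together the recurrences give the lower bound for polygonalizations,
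from which the bound for paths is a short deduction.

The results themselves are Eppstein's, and we do not improve their exponents.
Apart from textbook facts, the only theorem that we quote is one that he also
uses: a point set has only singly-exponentially many plane graphs.

\subsection{Related work}

Yamanaka et~al.~\cite{Yam} introduced surrounding polygons and listed them by
reverse search~\cite{AF}. Eppstein proved that filtering their list is
output-polynomial. Later work has considered other search strategies for
paths~\cite{TS} and wider classes of polygons~\cite{AY}. We know of no other proof
of his counting theorems; our comparisons are with the arXiv version
of~\cite{Epp}.

That proof has four lower-bound constructions: two for paths, in sets near to and
far from a line, and two for polygons, in sets near to and far from convex
position. The near-collinear and near-convex constructions use two different
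partitions into convex regions. Our first recurrence replaces both. The
far-from-collinear construction is no longer needed. The far-from-convex
construction, the hardest of the four, grows a path forwards while keeping an
entire hull edge visible from its end. Restoring this invariant after a collinear
run takes a triangulation and a further count of constrained binary sequences,
and the path is then completed to a polygon by Steinhaus's insertion
method~\cite{Ste}. Our second recurrence has no such invariant, and its paths
close up along the hull.

We retain several ideas from~\cite{Epp}: the two parameters, the encoding behind
the upper bound, the division into three cases, the use of only alternate edges
for detours, and the treatment of a collinear run by sweeping out a proportional
number of other points with a ray. Lemma~\ref{lem:two} also appears there.
Building paths from the hull edge that crosses a separating line goes back at
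least to Abellanas et~al.~\cite{Abe}, and turning paths into cycles by adding a
vertex is folklore.

\section{Two backtracking searches}

We first recall the algorithms and state their running times. The counting
theorems that these depend on are proved in the following two sections.
Throughout, $S$ is a set of $n$ points in the plane.

\begin{definition}
A \emph{non-crossing path} of $S$ is a simple polygonal curve, possibly a single
point, whose ends and bends belong to $S$. A \emph{surrounding polygon} is a
simple closed polygonal curve, with its bends in $S$, that has no point of $S$
outside it. Every point of $S$ on such a curve counts as a vertex, and edges join
consecutive vertices. A \emph{Hamiltonian path} is a non-crossing path through
all of $S$, and a \emph{polygonalization} is a surrounding polygon through all of
$S$. The numbers of these four kinds of curves are $\npath(S)$, $\nsurround(S)$,
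$\nham(S)$, and $\npoly(S)$, respectively.
\end{definition}

\begin{definition}
A \emph{corner} of a finite set $T$ is an extreme point of $\conv T$. A
\emph{boundary point} is any point of $T$ on the boundary of $\conv T$, and the
other points of $T$ are \emph{interior}. Boundary points are \emph{neighbors} if
they are consecutive along the boundary (along the segment $\conv T$, if $T$ is
collinear). A \emph{chain} is a sequence of two or more distinct boundary points,
each a neighbor of the one before.
\end{definition}

\begin{algorithm}[paths]\label{alg:path}
Starting from the empty sequence, search depth-first through all ways of
appending a vertex to a non-crossing path. Output each Hamiltonian path in one of
its two orientations.
\end{algorithm}

\begin{theorem}
For every $S$, Algorithm~\ref{alg:path} lists the Hamiltonian paths in time
$(n\cdot\nham(S))^{O(1)}$.
\end{theorem}

\begin{proof}
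The search reaches each non-crossing path at most twice and spends polynomial
time there. Apply Theorem~\ref{thm:path}.
\end{proof}

\begin{algorithm}[polygons~\cite{Yam}]\label{alg:poly}
The \emph{parent} of a surrounding polygon is obtained by shortcutting the first
vertex, in a fixed ordering of $S$, for which this gives a surrounding polygon
with one vertex fewer. Search the resulting tree from the boundary of $\conv S$,
finding children by testing every insertion of a point into an edge. Output the
polygonalizations.
\end{algorithm}

Parents exist even without general position. A surrounding polygon $P$ passes
through all boundary points. Unless it is the hull boundary, it omits some segment
$e$ between neighbors. This segment and an arc of $P$ bound a pocket outside $P$,
which contains no points of $S$ but its own vertices. Triangulate the pocket using
all of those vertices, and root the dual tree at the triangle on $e$. A childless
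triangle has two sides on $P$, and their common vertex can be shortcut.

\begin{theorem}
For every non-collinear $S$, Algorithm~\ref{alg:poly} lists the polygonalizations
in time $(n\cdot\npoly(S))^{O(1)}$. (A collinear set has none.)
\end{theorem}

\begin{proof}
The search spends polynomial time per surrounding polygon. Apply
Theorem~\ref{thm:cycle}.
\end{proof}

\section{Counting cycles}

\begin{definition}[\cite{Epp}]
Let $\offline(S)$ be the minimum, over all lines, of the number of points of $S$
off the line. Let $\inhull(S)$ be the number of interior points of $S$.
\end{definition}

With logarithms taken to base two, write
\[
B(a,t)=\sum_{i=0}^{t}\binom{a}{i}
\qquad\text{and}\qquad
\Phi(n,m)=m\log\frac{2n}{m}.
\]
For $1\le t\le a$ we have the standard estimates
$\max\{2^t,(a/t)^t\}\le B(a,t)\le(ea/t)^t$, and for $t\ge a$ we have
$B(a,t)=2^a$. Therefore, if $1\le m\le n$ and the positive integers $a,t$ satisfy
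$a=\Theta(n)$ and $t=\Theta(m)$, then
\begin{equation}\label{eq:est}
\log B(a,t)=\Theta\bigl(\Phi(n,m)\bigr).
\end{equation}
Also $m\le\Phi(n,m)$, and $\log n\le\log(2n/m)+m\le2\Phi(n,m)$.

\subsection{Upper bound}

There is a constant $\gamma\ge1$ such that any $N$ points in general position are
the vertex set of at most $\gamma^N$ plane straight-line graphs~\cite{ACNS,SS}.
The same holds for arbitrary points, with edges forbidden to pass through
vertices, because a small enough perturbation keeps all of these graphs plane.
One argument now bounds both paths and polygons.

\begin{lemma}\label{lem:upper}
Let $k=\offline(S)$ and $m=\min\{k,\inhull(S)\}$. Then
\[
\npath(S)\le n^2\gamma^{3k}B(n,2k)
\qquad\text{and}\qquad
\nsurround(S)\le2\gamma^{3m}B(n,2m).
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be a line missing $k$ points or, when counting polygons with $m<k$,
the boundary of $\conv S$. Let $g$ be the number of points off $\Gamma$. Call an
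edge \emph{free} if it is not contained in $\Gamma$. Every free edge has an
endpoint off $\Gamma$. For a line this is clear. For the hull, a chord would
separate two corners, and the rest of the polygon could not visit both.

The free edges of a curve thus form a plane graph on the $g$ points off $\Gamma$
and at most $2g$ others. There are at most $B(n,2g)\gamma^{3g}$ such graphs. The
remaining edges belong to a fixed path or cycle, formed by the consecutive points
of $\Gamma$. If two polygons, or two paths with the same ends, have the same free
edges, then their symmetric difference has all degrees even. It is therefore empty
or the whole of that cycle. So each set of free edges comes from at most two
polygons, or at most $n^2$ paths.
\end{proof}

\subsection{Walking along the hull}

\begin{observation}\label{obs:step}
If $u$ is a corner of $T$ and $u'$ is a neighbor of $u$, then $u'$ is a corner of
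$T\setminus\{u\}$, and the segment $uu'$ meets $\conv(T\setminus\{u\})$ only
at~$u'$.
\end{observation}

\begin{proof}
The line $uu'$ supports $T$, and all other points of $T$ on it lie beyond $u'$.
\end{proof}

\begin{lemma}\label{lem:two}
Any two distinct corners $u,v$ of $T$ are the ends of a Hamiltonian path of $T$.
\end{lemma}

\begin{proof}
If $|T|>2$, then $u$ has a neighbor other than $v$. Step to it, and continue by
induction using Observation~\ref{obs:step}.
\end{proof}

\begin{lemma}\label{lem:close}
Let the set $I$ of interior points of $S$ be nonempty, and let $C$ be a chain of
$S$. Every Hamiltonian path of $C\cup I$ between the ends of $C$ becomes a
polygonalization of $S$ when the rest of the hull boundary is added. If some point
of $I$ lies outside $\conv C$, then the ends of $C$ are corners of $C\cup I$.
\end{lemma}

\begin{proof}
An edge of the path can meet the interior of the added arc only by running along
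the boundary and covering the whole arc. It would then join the two ends of the
path, which is impossible because the path has other vertices. An end of $C$ can
fail to be a corner only by lying between two points of $C$ on one side of
$\conv S$. The added arc then lies in that side, so $\conv C=\conv S$.
\end{proof}

\subsection{Lower bound from detours}

Our first recurrence treats points on a line and points on the hull alike.

\begin{lemma}\label{lem:detour}
Let $C$ be a chain of $T$ that has at least $2a+2$ points and whose ends are
corners of $T$. If at least $t$ points of $T$ lie outside $\conv C$, then $T$ has
at least $B(a,t)$ Hamiltonian paths between the ends of~$C$.
\end{lemma}

\begin{proof}
If $a=0$ or $t=0$, use Lemma~\ref{lem:two}. Otherwise let $C=c_0c_1\dots c_s$ and
$T'=T\setminus\{c_0,c_1\}$. By Observation~\ref{obs:step}, applied twice, $c_2$ is
a corner of $T'$, and $c_0c_1c_2$ meets $\conv T'$ only at $c_2$. Induction on the
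chain $c_2\dots c_s$ of $T'$ gives $B(a-1,t)$ paths that begin $c_0c_1c_2$.

Now rotate a ray about $c_1$ across $\conv T$, from $c_0$ towards $c_2$. Initially
it contains no point of $T'$. Let $w$ be the first point of $T'$ that it meets,
taking the nearest in case of a tie (Figure~\ref{fig}, left). The ray reaches $c_s$
no later than any of $c_2,\dots,c_{s-1}$, and by then it has passed every point
outside $\conv C$. So $w\notin C$, and the line $c_1w$ strictly separates $c_0$
from $c_2$. Every point of $T'\setminus\{w\}$ is on the same side as $c_2$, or on
the line beyond $w$. Hence $c_0wc_1c_2$ is non-crossing and meets
$\conv(T'\setminus\{w\})$ only at $c_2$. Induction on $T'\setminus\{w\}$ gives
$B(a-1,t-1)$ paths that begin this way. Finally,
$B(a-1,t)+B(a-1,t-1)=B(a,t)$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[blue!12] (2,2.3)--(3.1,2)--(3.9,1.1)--(3,.2)--(2,-.3)--cycle;
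\draw[dashed] (0,.9)--(.9,1.9) (2,2.3)--(3.1,2)--(3.9,1.1);
\draw[very thick,red!70!black] (0,.9)--(.9,.2)--(.9,1.9)--(2,2.3);
\foreach \x/\y in {0/.9,.9/1.9,2/2.3,3.1/2,3.9/1.1,.9/.2,2/-.3,2.4/1.2,3/.2}
  \fill (\x,\y) circle (1.6pt);
\node[left] at (0,.9) {$c_0$};
\node[above left] at (.9,1.9) {$c_1$};
\node[above] at (2,2.3) {$c_2$};
\node[right] at (3.9,1.1) {$c_s$};
\node[below] at (.9,.2) {$w$};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=1.05]
\fill[orange!25] (-4.4,3)--(-1.6,3)--(-2,2.3)--(-4,2.4)--cycle;
\fill[blue!12] (0,0)--(-2.2,.9)--(-1.2,1.9)--(1.5,3)--(1.7,1.6)--cycle;
\draw[dotted] (0,0)--(0,3.4);
\draw[dashed] (-1.6,3)--(1.5,3)--(-1.2,1.9);
\draw[very thick,red!70!black]
  (-1.6,3)--(-2,2.3)--(-2,3)--(-4.4,3)--(-4,2.4)--(-1.2,1.9);
\foreach \x in {-4.4,-4,-3.6,-3.2,-2.8,-2.4,-2,-1.6,1.5}
  \fill (\x,3) circle (1.6pt);
\foreach \x/\y in {-4/2.4,-2/2.3,-1.2/1.9,-2.2/.9,-.7/1,.7/1.4,1.7/1.6,0/0}
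  \fill (\x,\y) circle (1.6pt);
\node[above right] at (0,3) {$o$};
\node[below] at (0,0) {$v$};
\node[below right] at (-1.2,1.9) {$p$};
\node[below] at (-4,2.4) {$q$};
\node at (-3.1,2.66) {$X$};
\node at (.9,2.1) {$Y$};
\end{tikzpicture}
\caption{Left: a detour in Lemma~\ref{lem:detour}. Right: one step of
Lemma~\ref{lem:bridge}, with $r=8$. The path in $Y$ is chosen first. Its start $p$
determines $q$, and then a path in $X$ is attached.}
\label{fig}
\end{figure}

\subsection{Lower bound from bridges}

Our second recurrence is for sets that need not have a long chain.

\begin{definition}
A finite set $R$ is \emph{split} if it consists of the origin $v$, at least one
point in the open upper left quadrant, and at least one in the open upper right
quadrant. Let $\mu(R)$ be the smaller of the numbers of points in these two
quadrants. The \emph{bridge} of $R$ is the side of $\conv R$ that crosses the
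positive $y$-axis. Let $N(R)$ be the number of Hamiltonian paths of $R$ that start
at any of its points on the bridge and end at $v$.
\end{definition}

\begin{observation}\label{obs:bridge}
Let $Y\subset R$ be split sets. Suppose that $Y$ contains a point of the bridge of
$R$ to the right of the axis, but none to the left. Then the left part of the
bridge of $R$ lies strictly above the line through the bridge of $Y$. The same
holds with left and right exchanged.
\end{observation}

\begin{proof}
That line is strictly lower than the bridge of $R$ at the axis, and at least as
high at the retained point on the right. It is therefore strictly lower on the
left.
\end{proof}

\begin{lemma}\label{lem:bridge}
If $R$ is split and has at most $\lambda$ points on any line, then
$N(R)\ge2^{(\mu(R)-2\lambda)/10}$.
\end{lemma}

\begin{proof}
We use induction on $|R|$. If $\mu(R)\le2\lambda$, Lemma~\ref{lem:two} gives the one
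path required. Otherwise, by symmetry, it is enough to find half the stated number
of paths starting to the left of the axis.

Let the bridge cross the axis at $o$. Call the $r$ points of $R$ on its left part
the \emph{row}, and put $j=\lfloor r/8\rfloor$. Sort the left points of $R$ by angle
around $o$, beginning with the row and putting nearer points first in ties. Let $X$
consist of the first $r+2j$ of them, and let $Y=R\setminus X$
(Figure~\ref{fig}, right). Since $|X|\le2\lambda<\mu(R)$, the set $Y$ is split. The
line through $o$ and the last point of $X$ has $X$ on or above it and $Y$ on or
below it, and their points on this line span disjoint intervals. Thus $\conv X$ and
$\conv Y$ are disjoint.

\emph{For every corner $q$ of $X$, at least $2^j$ Hamiltonian paths of $X$ start on
the row and end at~$q$.} If $j=0$, then $X$ is the row, and we walk along it.
Otherwise, cut $X$ by a line into parts $X_1$ and $X_2$, each having at least $4j$
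row points and exactly $j$ other points. Such a line is found by rotating about a
generic point in the middle gap of the row. Name the parts so that $q\in X_2$. As
$4j\ge2j+2$, Lemma~\ref{lem:detour} gives $B(j,j)=2^j$ Hamiltonian paths of $X_1$
between the ends of its portion of the row. Direct them towards $X_2$, and extend
each to the next row point. That point is a corner of $X_2$ but not of $X$, so it
differs from $q$. Lemma~\ref{lem:two} continues the path through $X_2$ to $q$.

Now take any path counted by $N(Y)$, and let $p$ be its start. By
Observation~\ref{obs:bridge}, the row is strictly above the bridge line of $Y$,
which passes through $p$. So at least one of the two tangent rays from $p$ to
$\conv X$ points strictly above that line. The first point $q$ of $X$ on this ray
is a corner of $X$, and the segment $qp$ meets $\conv X$ only at $q$ and $\conv Y$
only at $p$. Through this segment we can prepend any of the $2^j$ paths of $X$
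ending at $q$. All the resulting paths are distinct. Because
$\mu(R)-\mu(Y)\le r+2j<10(j+1)$, their number is at least
\[
2^jN(Y)\ \ge\ 2^j\cdot2^{(\mu(R)-10(j+1)-2\lambda)/10}
\ =\ \tfrac12\cdot2^{(\mu(R)-2\lambda)/10}.\qedhere
\]
\end{proof}

\subsection{Combining the bounds}

\begin{lemma}\label{lem:lower}
If $m=\min\{\offline(S),\inhull(S)\}\ge1$, then
\[
\npoly(S)\ge\max\bigl\{2,\ B(\lfloor n/100\rfloor,\lceil m/2\rceil)\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $I$ be the set of interior points. For any two neighboring boundary points,
Lemmas~\ref{lem:two} and~\ref{lem:close} give a polygonalization that contains the
whole hull boundary except for the segment between them. Hence $\npoly(S)\ge2$, and
we may assume that $a=\lfloor n/100\rfloor$ is positive. Let $h$ be the number of
boundary points and $\lambda$ the largest number of points on a line.

\begin{itemize}
\item Suppose that $h\ge n/10$. Divide the boundary points into two chains, each
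with at least $5a\ge2a+2$ points. Either one of them lies in a side of the hull or
a line separates them, so no point of $I$ is in the convex hull of both. One chain
$C$ therefore has at least $\lceil m/2\rceil$ points of $I$ outside $\conv C$. Apply
Lemma~\ref{lem:detour} to $C\cup I$, and close the paths by Lemma~\ref{lem:close}.

\item Suppose that $\lambda\ge n/10>h$. A line $L$ containing $\lambda$ points has
points on both sides, and at least $\lceil m/2\rceil$ on one side. Apply
Lemma~\ref{lem:detour} to that side together with the chain $S\cap L$. By
Lemma~\ref{lem:two}, the two ends of this chain are also joined by a path through
the points on the other side. This return path meets $L$ only at its ends, so it
closes each of our paths into a polygonalization.

\item Suppose that $h,\lambda<n/10$. Rotate a line about a corner $v$ of $S$. It
passes at most $\lambda$ points at a time, so in some position it contains no
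other point of $S$ and has at least $(|I|-\lambda)/2\ge2n/5$ interior points on each
side. Choose affine coordinates in which this line is the $y$-axis and $S$ is
split. Form $R$ by deleting from $S$ the boundary points to the right of the axis.
Let $z$ be the first point of $S$ to the right of the axis along the bridge of $S$.
By Observation~\ref{obs:bridge}, $z$ is strictly above the bridge line of $R$, so it
can be prepended to every path counted by $N(R)$. Now Lemma~\ref{lem:close} applies,
with the chain that runs from $z$ around the left side to $v$. By
Lemma~\ref{lem:bridge},
\[
\npoly(S)\ge N(R)\ge2^{(2n/5-n/5)/10}\ge2^a\ge B(a,\lceil m/2\rceil).\qedhere
\]
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:cycle}
Let $S$ be non-collinear and let $m=\min\{\offline(S),\inhull(S)\}$. If $m=0$, then
$\nsurround(S)=\npoly(S)=1$. Otherwise $\log\npoly(S)$ and $\log\nsurround(S)$ are
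both $\Theta(\Phi(n,m))$. In particular, for every point set,
\[
\nsurround(S)\le\npoly(S)^{O(1)}.
\]
\end{theorem}

\begin{proof}
If $m=0$, there are no interior points. No surrounding polygon uses a chord, so the
hull boundary is the only one. If $m\ge1$, combine
$\npoly(S)\le\nsurround(S)$ with Lemmas~\ref{lem:upper} and~\ref{lem:lower} and
estimate~\eqref{eq:est}. For $n<100$, the bound $\npoly(S)\ge2$ suffices. For
collinear sets both counts are zero.
\end{proof}

\section{Counting paths}

One extra point can hide about half of any non-collinear set from the hull
boundary. This removes the parameter $\inhull$ from the lower bound.

\begin{theorem}\label{thm:path}
If $k=\offline(S)\ge1$, then $\log\nham(S)$ and $\log\npath(S)$ are both
$\Theta(\Phi(n,k))$. In particular, for every point set,
\[
\npath(S)\le\bigl(n\cdot\nham(S)\bigr)^{O(1)}.
\]
\end{theorem}

\begin{proof}
A collinear set has one Hamiltonian path and at most $n^2$ non-crossing paths, so
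assume $k\ge1$. Lemma~\ref{lem:upper} and~\eqref{eq:est} give
$\log\nham(S)\le\log\npath(S)=O(\Phi(n,k))$.

Rotate $S$ so that its $x$-coordinates are distinct. Only the leftmost and
rightmost points lie on both the upper and the lower hull. After a reflection if
necessary, at least $(n-2)/2\ge k/2$ points are strictly below the upper hull. Add a
point $z$ whose $x$-coordinate is strictly between the two extremes, so far down
that all these points are interior to $S'=S\cup\{z\}$. Since
$k\le\offline(S')\le k+1$, the number $m'=\min\{\offline(S'),\inhull(S')\}$ lies
between $k/2$ and $k+1$. Deleting $z$ maps the polygonalizations of $S'$
injectively to Hamiltonian paths of $S$. By Theorem~\ref{thm:cycle},
\[
\log\nham(S)\ge\log\npoly(S')=\Omega\bigl(\Phi(n+1,m')\bigr)
=\Omega\bigl(\Phi(n,k)\bigr).\qedhere
\]
\end{proof}

\section{Conclusions}

Two recurrences suffice for the lower bounds behind both listing algorithms. Since
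$\offline$ and $\inhull$ can be computed in polynomial time,
Theorems~\ref{thm:cycle} and~\ref{thm:path} also recover Eppstein's constant-factor
approximations to the logarithms of all four counts. The exponents obtained here
are large, in part because they depend on $\gamma$. A direct comparison between
surrounding polygons and polygonalizations might bring them closer to the lower
bounds given by the examples in~\cite{Epp}.

\begin{thebibliography}{99}

\bibitem{Abe}
M.~Abellanas, J.~Garc\'ia, G.~Hern\'andez, M.~Noy, and P.~Ramos.
Bipartite embeddings of trees in the plane.
\emph{Discrete Applied Mathematics} 93:141--148, 1999.

\bibitem{ACNS}
M.~Ajtai, V.~Chv\'atal, M.~M. Newborn, and E.~Szemer\'edi.
Crossing-free subgraphs.
\emph{Annals of Discrete Mathematics} 12:9--12, 1982.

\bibitem{AY}
W.~Akram and K.~Yamanaka.
Efficient enumeration of at most $k$-out polygons.
arXiv:2509.12696, 2025.

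\bibitem{AF}
D.~Avis and K.~Fukuda.
Reverse search for enumeration.
\emph{Discrete Applied Mathematics} 65:21--46, 1996.

\bibitem{Epp}
D.~Eppstein.
Non-crossing Hamiltonian paths and cycles in output-polynomial time.
\emph{Algorithmica} 86:3027--3053, 2024.
Also SoCG 2023 and arXiv:2303.00147.

\bibitem{SS}
M.~Sharir and A.~Sheffer.
Counting plane graphs: cross-graph charging schemes.
\emph{Combinatorics, Probability and Computing} 22, 2013.
arXiv:1209.0194.

\bibitem{Ste}
H.~Steinhaus.
\emph{One Hundred Problems in Elementary Mathematics}.
Basic Books, 1964.

\bibitem{TS}
R.~Tuggle and J.~Snoeyink.
Enumeration of non-crossing Hamiltonian paths by reachability checks and
bidirectional search. 2025.

\bibitem{Yam}
K.~Yamanaka, D.~Avis, T.~Horiyama, Y.~Okamoto, R.~Uehara, and T.~Yamauchi.
Algorithmic enumeration of surrounding polygons.
\emph{Discrete Applied Mathematics} 303:305--313, 2021.

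\end{thebibliography}
\end{document}
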